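# Excision for the BCOV torsion: a short proof of Zhang's blow-up theorem and of invariance under Atiyah flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang extended the BCOV invariant to Calabi–Yau pairs. He proved that it changes by a universal constant when one blows up a point of a surface or a $(-1,-1)$-curve of a threefold, and deduced that it is invariant under Atiyah flops. His proof and its later generalization rest on the Bismut–Lebeau immersion formula and on Bismut's blow-up formula for Quillen metrics. We give a proof that uses neither. We rotate the Dolbeault complex of $X'\sqcup W$ into that of $X\sqcup W'$, where primes denote blow-ups along a common centre. The classical Ray–Singer variation computation then shows that the torsion does not change.

## 1. Introduction

### 1.1 The theorem

Write $dd^c=\bar\partial\partial/2\pi i$. Let $M$ be a compact Kähler manifold of dimension $n$, with $L^2$ product $(2\pi)^{-n}\int\langle\cdot,\cdot\rangle\,dv$ on forms. Let $\det\Delta^{p,q}$ be the zeta-regularized product of the nonzero eigenvalues of the $\bar\partial$-Laplacian on $(p,q)$-forms. Let $\mathrm{vol}_k$ be the covolume of the image of $H^k(M,\mathbb Z)$ in the real harmonic $k$-forms. Put
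$$
T(M)=\underbrace{\sum_{p,q}(-1)^{p+q}pq\,\log\det\Delta^{p,q}}_{T_{\det}(M)}+\underbrace{\sum_k(-1)^kk\,\log\mathrm{vol}_k}_{T_{\rm vol}(M)} .
$$
This is the BCOV torsion $\tau_{\rm BCOV}(M,\omega)$ of [Z1], with the Quillen norm written out. It is additive under disjoint union.

Let $m\in\mathbb Z\setminus\{0,-1\}$. An *$m$-Calabi–Yau pair* $(X,Y)$ consists of a connected compact Kähler $n$-fold $X$ and a smooth reduced, possibly empty, divisor $Y=\operatorname{div}\gamma$, where $0\ne\gamma\in H^0(X,K_X^m)$. Let $N$ be the normal bundle of $Y$. The derivative $\gamma'$ of $\gamma$ along $Y$ is a nowhere vanishing section of $N^{-m-1}\otimes K_Y^m$.

Fix a Kähler metric on $X$ and use it for all norms and Chern forms. Let $\tilde c$ be the Bott–Chern form of $0\to TY\to TX|_Y\to N\to0$, so that $dd^c\tilde c=c(TX)-c(TY)c(N)$. Set
$$
a_X=\frac1{12}\int_Xc_n(TX)\log|\gamma|^2,\qquad
a_Y=\frac1{12}\int_Yc_{n-1}(TY)\log|\gamma'|^2,\qquad
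b_Y=\frac1{12}\int_Y\tilde c,
$$
and $w=\frac{\chi(X)}{12}-\frac{\chi(Y)}{12(m+1)}$. Zhang's invariant is
$$
\tau(X,Y)=T(X)-\frac{T(Y)}{m+1}-\frac{a_X}m+\frac{a_Y}{m(m+1)}+\frac{b_Y}m+w\log\int_X|\gamma\bar\gamma|^{1/m}. \tag{1}
$$
It depends neither on the metric nor on the choice of $\gamma$ (Proposition 4 below). When $Y=\emptyset$ it is, up to normalization, the logarithm of the BCOV invariant of [FLY, EFM].

**Theorem 1** (Zhang [Z1, Theorems 0.3, 0.4 and Corollary 0.5]).

(a) *There are real constants $\nu_2,\nu_3$ with the following property. Let $(X,Y)$ be a $1$-Calabi–Yau pair of dimension $n\in\{2,3\}$. Let $Z\subset X\setminus Y$ be a point if $n=2$, and a smooth rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$ if $n=3$. Let $f:X'\to X$ be the blow-up along $Z$, and let $Y'=f^{-1}(Y\cup Z)$. Then*
$$\tau(X',Y')-\tau(X,Y)=\nu_n .$$

(b) *If $X\dashrightarrow X''$ is an Atiyah flop between Kähler Calabi–Yau threefolds, then $\tau(X,\emptyset)=\tau(X'',\emptyset)$.*

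### 1.2 Previous work

Yoshikawa conjectured that the BCOV invariant of Calabi–Yau threefolds is a birational invariant, and Maillot and Rössler [MR] proved a weak arithmetic form of this.

Zhang's proof of Theorem 1 applies Bismut's blow-up formula [Bi, Theorem 8.10] to $f^*\Omega^p_X$, and the Bismut–Lebeau immersion formula [BL] to the cokernel of $f^*\Omega_X^p\to\Omega^p_{X'}$. The proof of the immersion formula alone takes about 300 pages. Zhang also needs an auxiliary invariant for meromorphic canonical forms, and a rescaling argument to remove an error term.

Later Zhang [Z2] proved a general blow-up formula, from which Fu and Zhang [FZ] deduced birational invariance for projective Calabi–Yau manifolds of every dimension. That proof uses the same two theorems. It also uses deformation to the normal cone, the Berthomieu–Bismut submersion formula, and Bismut's comparison of holomorphic and de Rham torsion. I know of no earlier proof of Theorem 1 that avoids [BL] and [Bi].

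### 1.3 What is new

The main contribution is a direct proof of the following statement, which contains the analytic difficulty of Theorem 1. Zhang deduces the cases he needs from [BL] and [Bi].

**Theorem 2 (excision).** *Let $X$ and $W$ be compact Kähler manifolds that contain the same Kähler manifold $U$, holomorphically and isometrically, as an open subset. Let $Z\subset U$ be a compact complex submanifold of codimension $r\ge2$. Let $X',W',U'$ be the blow-ups along $Z$, and write $f$ for each blow-down. Let $K$ be compact with $Z\subset K\subset U$. Give $X'$ and $W'$ Kähler metrics that agree with each other on $U'$, and with the metrics of $X$ and $W$ outside $f^{-1}(K)$. Then*
$$T(X')-T(X)=T(W')-T(W).$$

The proof, in §2, uses Hodge theory, the off-diagonal decay of the heat kernel, and the cohomology of a blow-up. No local index computation occurs in it.

A second simplification, in §3, is to choose local isomorphisms that preserve the canonical forms. Two pairs can then be compared directly, so the auxiliary invariant and the rescaling argument are not needed.

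Beyond textbook material, the proof of Theorem 1 quotes two results, both also used in [Z1]. One is Grauert's theorem on negative hypersurfaces. The other is the Bismut–Gillet–Soulé curvature formula, which is needed only to show that (1) is independent of the metric.

For completeness we also prove the other two theorems in the introduction of [Z1]: the curvature formula, by Zhang's computation (§4), and the del Pezzo comparison, by a shorter argument (§6). We do not reprove the more general results of [Z2, FZ].

Rotating a transmission condition is an idea of Vishik [Vi]. Brüning and Lesch [BrL, Le] implemented it by a gauge transformation, and Bunke [Bu] used a related cut-and-paste comparison for eta invariants. The variation computation is that of Ray and Singer [RS]. The new observation is that, for a blow-up, the derivative of the rotated differential is a commutator with an operator built from $f^*$ and $f_*$. This operator exchanges the two components, so it contributes no local term.

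## 2. Proof of the excision theorem

Let $M=X'\sqcup W$, and let $\mathcal E=\Omega(X')\oplus\Omega(W)$ be its space of smooth complex forms. We must show that $T(M)=T(X\sqcup W')$.

Choose a real function $\rho\in C_c^\infty(U)$ equal to $1$ on an open set $V\supset K$, and regard it as a function on each of $X,W,X',W'$. Throughout, $t\in[0,\pi/2]$ and a dot denotes $d/dt$.

### Step 1. The rotation

Both components of $M$ contain an isometric copy of $U\setminus K$. Over this set we can therefore define
$$J(\alpha,\beta)=(-\beta,\alpha).$$
Since $d\rho$ has compact support in $U\setminus K$, we obtain operators on $\mathcal E$:
$$
d_t=d+t\,d\rho\wedge J,\qquad \bar\partial_t=\bar\partial+t\,\bar\partial\rho\wedge J,\qquad \Delta_t=\bar\partial_t\bar\partial_t^*+\bar\partial_t^*\bar\partial_t .
$$

Cover $M$ by $M_{\rm out}=(X\setminus K)\sqcup(W\setminus K)$ and $M_{\rm in}=U'\sqcup U$. On forms over these two sets define, respectively,
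$$G_{\rm out}=e^{t\rho J},\qquad G_{\rm in}=e^{t(\rho-1)J}.$$
Near any point where $J$ is undefined its coefficient vanishes, and the operator is the identity. Each $G_j$ is pointwise unitary, is real, and preserves bidegree. On $M_j$ we have
$$d_t=G_j^{-1}d\,G_j,\qquad \bar\partial_t=G_j^{-1}\bar\partial\, G_j,\qquad \Delta_t=G_j^{-1}\Delta_0G_j. \tag{2}$$
Hence $d_t^2=\bar\partial_t^2=0$, and the Kähler identity $d_td_t^*+d_t^*d_t=2\Delta_t$ holds. In particular $\Delta_t$ is real.

At $t=\pi/2$ we have $G_{\rm out}=JG_{\rm in}$ over $U\setminus K$. Let $s\in\mathcal E$ and write $G_{\rm in}s=(\alpha,\beta)$. The first component of $G_{\rm out}s$ glues with $-\beta$ to give a form on $X$. The second glues with $\alpha$ to give a form on $W'$. This defines a real, unitary, bidegree-preserving isomorphism
$$\Phi:(\mathcal E,d_{\pi/2})\longrightarrow(\Omega(X)\oplus\Omega(W'),d). \tag{3}$$

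The difference $\Delta_t-\Delta_0$ is a polynomial in $t$ whose coefficients are bounded between the Sobolev spaces $H^{l+1}\to H^l$ for every $l$. Standard elliptic theory therefore applies to $\Delta_t$, uniformly in $t$. It is self-adjoint on $H^2$ with compact resolvent, and $1+\Delta_t:H^{l+2}\to H^l$ is an isomorphism. For $u>0$, the operator $e^{-u\Delta_t}$ has a smooth kernel that depends smoothly on $(t,u)$. The Hodge decomposition identifies $\ker\Delta_t$ with $H^\bullet(\mathcal E,d_t)$.

Let $\Pi_t$ be the orthogonal projection onto $\ker\Delta_t$. It extends to currents and kills $d_t$-exact currents.

### Step 2. The generator

Define a continuous operator from $\mathcal E$ to currents on $M$ by
$$A(\alpha,\beta)=\big(-f^*(\rho\beta),\ f_*(\rho\alpha)\big).$$
Here $f$ is viewed as a map from $U'\subset X'$ to $U\subset W$.

The operator $A$ is real and preserves bidegree. It is local over $U$, and it equals $\rho J$ over $U\setminus K$. So it commutes with $d\rho\wedge J$, and on $M_j$ it commutes with $G_j$. Since $f^*$ and $f_*$ commute with $d$, we have $dA-Ad=d\rho\wedge J$. Therefore
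$$\dot d_t=d_tA-Ad_t,\qquad \dot{\bar\partial}_t=\bar\partial_tA-A\bar\partial_t. \tag{4}$$

If $S$ has a smooth kernel, define $\operatorname{Tr}(AS)$ by pairing the Schwartz kernels of $A$ and $S$. This is continuous in the kernel of $S$. If $B$ acts continuously on both forms and currents, then $\operatorname{Tr}(BAS)=\operatorname{Tr}(ASB)$: this is clear for $S$ of finite rank and follows in general by density. Subscripts on $\operatorname{Tr}$ will indicate restriction to a degree or bidegree.

### Step 3. Cohomology along the rotation

Let $e:D\to X'$ be the exceptional divisor and let $\xi=c_1(\mathcal O_D(1))$. By [Vo, Theorem 7.31], the maps $f^*$ and $z\mapsto e_*(\xi^i\cup (f|_D)^*z)$ give an isomorphism
$$H^k(X,\mathbb Z)\oplus\bigoplus_{i=0}^{r-2}H^{k-2i-2}(Z,\mathbb Z)\cong H^k(X',\mathbb Z).$$
The same holds for $W'$. Using a Thom form of $D$, choose closed real forms $\eta_l$, compactly supported in $f^{-1}(V)$, that represent a basis modulo torsion of the summands coming from $Z$. The same forms serve for $X'$ and for $W'$. Choose also closed real forms $c_i$ on $X\sqcup W$ that represent a basis of its integral cohomology modulo torsion. All these forms are taken to be of pure degree.

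Let $F=f\sqcup\mathrm{id}:M\to X\sqcup W$. On $X\sqcup W$ the operator $J$ is defined over all of $U$, so we have a chain map
$$\iota_t=F^*e^{-t\rho J}:(\Omega(X)\oplus\Omega(W),d)\longrightarrow(\mathcal E,d_t).$$

**Claim.** *For every $t$, the forms*
$$\iota_tc_i\quad\text{and}\quad(\eta_l,0) \tag{5}$$
*represent a basis of $H^\bullet(\mathcal E,d_t)$. At $t=0$ this is an integral basis for $X'\sqcup W$. At $t=\pi/2$ its image under $\Phi$ is an integral basis for $X\sqcup W'$.*

The forms $(\eta_l,0)$ are $d_t$-closed because $d\rho=0$ on their support. The map $\iota_t$ is injective in cohomology, because $e^{t\rho J}F_*$ is a chain map to currents and $F_*F^*=\mathrm{id}$.

The image of $\iota_t$ is $f^*\Omega(X)\oplus\Omega(W)$, which contains the image of $d\rho\wedge J$. The quotient complex is therefore $\mathcal C=(\Omega(X')/f^*\Omega(X),d)$ for every $t$. We get exact sequences
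$$0\to H^k(X\sqcup W)\xrightarrow{\iota_t}H^k(\mathcal E,d_t)\to H^k(\mathcal C)\to0.$$
The case $t=0$ shows that the $\eta_l$ give a basis of $H^\bullet(\mathcal C)$. So (5) is a basis for every $t$. Finally, the definition of $\Phi$ gives
$$\Phi\,\iota_{\pi/2}(\alpha,\beta)=(\alpha,f^*\beta),\qquad\Phi(\eta_l,0)=(0,\eta_l).$$
This proves the claim.

In particular $\dim\ker\Delta_t$ is constant. Hence $\Pi_t$ is smooth in $t$, its rank in each bidegree is constant, and the nonzero eigenvalues of $\Delta_t$ are bounded away from $0$ uniformly in $t$.

### Step 4. There is no local term

We show that as $u\to0$, uniformly in $t$,
$$
\operatorname{Tr}_{p,q}e^{-u\Delta_t}=\operatorname{Tr}_{p,q}e^{-u\Delta_0}+O(u^\infty),\qquad
\operatorname{Tr}_{p,q}(Ae^{-u\Delta_t})=O(u^\infty). \tag{6}
$$

Put $\phi_{\rm in}=\rho$ and $\phi_{\rm out}=1-\rho$. Choose $\psi_j\in C_c^\infty(M_j)$ equal to $1$ near $\operatorname{supp}\phi_j$ and taking the same values on the two copies of $U\setminus K$. Set
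$$E_u=\sum_jG_j^{-1}\psi_j\,e^{-u\Delta_0}\phi_jG_j .$$
Then $E_0=\mathrm{id}$, and by (2),
$$R_u:=(\partial_u+\Delta_t)E_u=\sum_jG_j^{-1}[\Delta_0,\psi_j]\,e^{-u\Delta_0}\phi_jG_j .$$
The supports of $d\psi_j$ and $\phi_j$ are disjoint. Off the diagonal, the ordinary heat kernel is $O(u^\infty)$ with all derivatives [BGV, Chapter 2]. So the kernel of $R_u$ is $O(u^\infty)$ in $C^\infty$. Since $e^{-u\Delta_t}$ is uniformly bounded on each Sobolev space, the same is true of the kernel of
$$E_u-e^{-u\Delta_t}=\int_0^ue^{-(u-v)\Delta_t}R_v\,dv .$$

Now $A$ commutes with $G_j$, $\phi_j$ and $\psi_j$. Cyclicity of the trace gives
$$\operatorname{Tr}_{p,q}E_u=\operatorname{Tr}_{p,q}e^{-u\Delta_0},\qquad \operatorname{Tr}_{p,q}(AE_u)=\operatorname{Tr}_{p,q}(Ae^{-u\Delta_0}).$$
The last trace is zero, because $e^{-u\Delta_0}$ preserves the two components of $M$ and $A$ exchanges them. This proves (6).

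### Step 5. Variation of the determinants

Let $P$ and $Q$ act on $(p,q)$-forms as multiplication by $p$ and $q$, and let $\operatorname{Str}=\sum(-1)^{p+q}\operatorname{Tr}_{p,q}$. Abbreviate $S=e^{-u\Delta_t}$ and put
$$\Theta(t,u)=\operatorname{Str}(PQS),\qquad g(t,u)=2\operatorname{Re}\operatorname{Str}(PAS).$$
Since $A$ and $S$ are real, conjugation exchanges their traces in bidegrees $(p,q)$ and $(q,p)$. Hence
$$g(t,u)=\operatorname{Str}\big((P+Q)AS\big)=\sum_k(-1)^kk\operatorname{Tr}_k(AS). \tag{7}$$

Write $B=\dot{\bar\partial}_t$. Then $\dot\Delta_t=C+C^*$, where $C=B\bar\partial_t^*+\bar\partial_t^*B$. Duhamel's formula gives
$$\dot\Theta=-2u\operatorname{Re}\operatorname{Str}(PQCS).$$
The odd operators $\bar\partial_t$ and $\bar\partial_t^*$ commute with $P$ and $S$, and $Q\bar\partial_t^*=\bar\partial_t^*(Q-1)$. Using cyclicity and then (4), we find
$$
\begin{aligned}
\operatorname{Str}(PQCS)&=\operatorname{Str}(PQB\bar\partial_t^*S)-\operatorname{Str}\big(P(Q-1)B\bar\partial_t^*S\big)\\
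&=\operatorname{Str}\big(P(\bar\partial_tA-A\bar\partial_t)\bar\partial_t^*S\big)\\
&=-\operatorname{Str}(PA\Delta_tS).
\end{aligned}
$$
Thus
$$\dot\Theta=-u\,\partial_ug. \tag{8}$$

The difference $\Theta(\pi/2,u)-\Theta(0,u)$ is $O(u^\infty)$ as $u\to0$, by (6). It decays exponentially as $u\to\infty$, by Step 3. So (3) and the Mellin transform formula for zeta functions give
$$T_{\det}(X\sqcup W')-T_{\det}(X'\sqcup W)=-\int_0^\infty\big(\Theta(\pi/2,u)-\Theta(0,u)\big)\frac{du}u .$$
By (8), the right side is the limit of $\int_0^{\pi/2}\big(g(t,u_1)-g(t,u_0)\big)\,dt$ as $u_0\to0$ and $u_1\to\infty$. By (6), $g(t,u_0)\to0$ uniformly in $t$. By the uniform spectral gap, the kernel of $e^{-u_1\Delta_t}$ tends to that of $\Pi_t$ in $C^\infty$, uniformly in $t$. With (7) we conclude that
$$T_{\det}(X\sqcup W')-T_{\det}(X'\sqcup W)=\int_0^{\pi/2}\sum_k(-1)^kk\operatorname{Tr}_k(A\Pi_t)\,dt. \tag{9}$$

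### Step 6. Variation of the covolumes

Fix $k$. Let $s_1(t),\dots,s_b(t)$ be the forms (5) of degree $k$, and put $h_i=\Pi_ts_i$. The Green operator gives $s_i=h_i+d_t\sigma_i$ with $\sigma_i$ smooth in $t$. Differentiating and using (4),
$$\dot s_i+As_i=\dot h_i+Ah_i+d_t(\dot\sigma_i+A\sigma_i).$$
Define an endomorphism $L$ of the harmonic $k$-forms by $Lh_i=\Pi_t(\dot s_i+As_i)$. Then $\Pi_t\dot h_i=(L-\Pi_tA)h_i$. Differentiating the Gram determinant of the real basis $(h_i)$ gives
$$\frac d{dt}\log|h_1\wedge\dots\wedge h_b|=\operatorname{tr}L-\operatorname{Tr}_k(A\Pi_t). \tag{10}$$

We show that $L^2=0$, so that $\operatorname{tr}L=0$.

* If $s=\iota_tc_i$, then $\dot s+As=0$, because $AF^*=F^*\rho J$.
* If $s=(\eta_l,0)$, then $\dot s+As=(0,f_*\eta_l)$. The current $f_*\eta_l$ is closed and compactly supported in $V$. So $f_*\eta_l=\beta+d\mu$, with a smooth closed form $\beta$ and a current $\mu$, both compactly supported in $V$. Over $V$ we have $d_t=d$ and $\rho=1$. Hence $(0,f_*\eta_l)$ is $d_t$-cohomologous to $(0,\beta)=\iota_t\big(e^{tJ}(0,\beta)\big)$. Its class lies in the span of the classes of the $\iota_tc_i$.

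Thus $L$ kills the first group of basis vectors and maps the second group into the span of the first, so $L^2=0$. Integrating (10) and using the Claim at both endpoints, we get
$$T_{\rm vol}(X\sqcup W')-T_{\rm vol}(X'\sqcup W)=-\int_0^{\pi/2}\sum_k(-1)^kk\operatorname{Tr}_k(A\Pi_t)\,dt. \tag{11}$$
Adding (9) and (11) proves Theorem 2. ∎

## 3. A common neighbourhood

**Lemma 3.** *Let $(X_i,Y_i,Z_i)$, $i=1,2$, be as in Theorem 1(a), with the same $n$, and let $Y_i=\operatorname{div}\gamma_i$. There are Kähler forms $\omega_i$ on $X_i$ and a biholomorphism between neighbourhoods of $Z_1$ and $Z_2$ that identifies $(Z_1,\gamma_1,\omega_1)$ with $(Z_2,\gamma_2,\omega_2)$.*

*Proof.* Let $\mathcal N$ be the total space of the normal bundle of $Z=Z_i$.

* For $n=2$ it is $\mathbb C^2$, with coordinates $x=(x_1,x_2)$. Put $\gamma_0=dx_1\wedge dx_2$ and $\ell=\log|x|^2$.
* For $n=3$ it has charts $(z,x)$ and $(z',x')=(1/z,zx)$. Put $\gamma_0=dz\wedge dx_1\wedge dx_2=-dz'\wedge dx_1'\wedge dx_2'$ and $\ell=\log(|x|^2+|x'|^2)$.

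In both cases $\gamma_0$ vanishes nowhere. The function $\ell$ is plurisubharmonic, is smooth off $Z$, and tends to $-\infty$ at $Z$.

*The complex structure.* A neighbourhood of $Z$ in $X_i$ is isomorphic to a neighbourhood of $Z$ in $\mathcal N$. This is trivial for $n=2$ and classical for $n=3$; we recall the argument.

Grauert's theorem [Gr, §4, Satz 7 and Corollar] concerns a compact smooth hypersurface $D$ with negative normal bundle $\mathcal L$. It says that if $H^1(D,TD\otimes\mathcal L^{-k})=H^1(D,\mathcal L^{-k})=0$ for all $k\ge1$, then the identity of $D$ extends to an isomorphism between a neighbourhood of $D$ and a neighbourhood of the zero section of $\mathcal L$.

This applies to the exceptional divisor $D=\mathbb P^1\times\mathbb P^1$ of $X_i'$, for which $\mathcal L=\mathcal O(-1,-1)$. The total space of $\mathcal L$ is the blow-up of $\mathcal N$ along $Z$. The isomorphism respects the fibres of $D\to Z$, so it descends to the blow-downs, and it is holomorphic there by Riemann's extension theorem.

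*The canonical form.* Near $Z\subset\mathcal N$ write $\gamma_i=h\gamma_0$, and put
$$g(v)=2\int_0^1s\,h(sv)\,ds .$$
With $E=x_1\partial_{x_1}+x_2\partial_{x_2}$, we have $g+\frac12Eg=h$. On $Z$, the function $g=h$ is a nonzero constant. So $\Psi(v)=\sqrt{g(v)}\,v$ is a biholomorphism near $Z$ that fixes $Z$, and
$$\Psi^*\gamma_0=\big(g+\tfrac12Eg\big)\gamma_0=\gamma_i .$$
We may therefore assume that $X_1$ and $X_2$ share a neighbourhood $U\subset\mathcal N$ of $Z$ on which $\gamma_1=\gamma_2=\gamma_0$.

*The Kähler form.* Start with any Kähler forms $\omega_i$ on $X_i$. If $n=3$, scale them so that $\int_Z\omega_1=\int_Z\omega_2$. We claim that $\omega_1-\omega_2=dd^c\varphi$ near $Z$. For $n=2$ this is the local $dd^c$-lemma.

For $n=3$, choose potentials $\varphi_0$ and $\varphi_\infty$ on thin polydiscs around $\{|z|<2,\ x=0\}$ and $\{|z'|<2,\ x'=0\}$. Their difference is pluriharmonic near the annulus $\frac12<|z|<2$ of $Z$. So it equals $c\log|z|+\operatorname{Re}H$ with $H$ holomorphic, and Stokes' theorem on $Z$ gives $c=0$. Split the Laurent series of $H$ as $H_++H_-$, into nonnegative and negative powers of $z$. Then $H_+$ is holomorphic in the first chart. Also $H_-$ is holomorphic in the second, because $z^{-1}=z'$ and $x=z'x'$. The functions $\varphi_0-\operatorname{Re}H_+$ and $\varphi_\infty+\operatorname{Re}H_-$ glue near $Z$ to give $\varphi$.

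Shrink $U$ so that $\varphi$ is defined on it. Let $\psi$ be the product of $\ell$ with a function in $C_c^\infty(U)$ that equals $1$ near $Z$. For small $\varepsilon>0$, the form $\omega_2+\varepsilon\,dd^c\psi$ is positive on $X_2\setminus Z$. Choose a neighbourhood $U_1\Subset U$ of $Z$ and a constant $C$ with $\varphi-C<\varepsilon\psi-1$ near $\partial U_1$.

On $U_1$, let $\theta$ be a regularized maximum [De, Lemma I.5.18] of $\varphi-C$ and $\varepsilon\psi$, equal to the maximum wherever the two differ by at least $1$. Outside $U_1$, let $\theta=\varepsilon\psi$. Then $\omega_2+dd^c\theta$ is a Kähler form on $X_2$, and it equals $\omega_1$ near $Z$. Replace $\omega_2$ by this form. ∎

## 4. Independence of the metric

Consider a locally Kähler holomorphic family of $m$-Calabi–Yau pairs $(X_s,Y_s)$, with $\gamma_s$ chosen locally holomorphic in $s$. Define forms on the base by
$$
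\omega_{H(X)}=\frac12\sum_{p,q}(-1)^{p+q}(p-q)\,c_1\big(H^{p,q}(X)\big),\qquad
\omega_{\rm WP}=-dd^c\log\int_{X_s}|\gamma_s\bar\gamma_s|^{1/m},
$$
and define $\omega_{H(Y)}$ likewise. The Hodge bundles carry any metrics for which conjugation is an isometry. The choice does not matter, because $H^{p,q}$ and $H^{q,p}$ have opposite coefficients. The integral converges because $1/m>-1$.

**Proposition 4** (Zhang [Z1, Theorems 0.1 and 2.1]). *The number (1) depends only on $(X,Y)$. In a family as above,*
$$dd^c\tau(X,Y)=\omega_{H(X)}-\frac1{m+1}\,\omega_{H(Y)}-w\,\omega_{\rm WP}. \tag{12}$$

*Proof.* We first prove (12) for an arbitrary smooth family of Kähler metrics on the fibres. Integrals below are fibre integrals.

The theorem of Bismut, Gillet and Soulé [BGS, Theorem 0.1] applies to such a family of metrics on a locally Kähler fibration. For a Hermitian holomorphic bundle $\mathcal F$, it says that the Quillen metric on $\det H^\bullet(X_s,\mathcal F)$ is smooth, with Chern form $[\int_X\mathrm{Td}(TX)\,\mathrm{ch}(\mathcal F)]^{(1,1)}$. In terms of Chern roots $y_j$ we have, as in [BCOV],
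$$\sum_p(-1)^pp\,\mathrm{Td}(TX)\,\mathrm{ch}(\Lambda^pT^*X)=-c_n\sum_j\frac1{e^{y_j}-1}.$$
The part of degree $n+1$ is $-c_1c_n/12$.

On $\bigotimes(\det H^{p,q})^{(-1)^{p+q}p}$, the squared Quillen norm is $e^{T_{\det}}$ times the squared $L^2$ norm. So, with $L^2$ metrics on the Hodge bundles,
$$dd^cT_{\det}(X)=\sum(-1)^{p+q}p\,c_1(H^{p,q})+\frac{I_X}{12},\qquad I_X=\int_Xc_1(TX)\,c_n(TX).$$
An integral basis gives a holomorphic frame of $\det H^k=\bigotimes_{p+q=k}\det H^{p,q}$, so
$$dd^cT_{\rm vol}(X)=-\frac12\sum(-1)^{p+q}(p+q)\,c_1(H^{p,q}).$$
Hence $dd^cT(X)=\omega_{H(X)}+I_X/12$. Likewise $dd^cT(Y)=\omega_{H(Y)}+I_Y/12$, where $I_Y=\int_Yc_1(TY)\,c_{n-1}(TY)$.

Put $I_1=\int_Yc_n(TX)$ and $I_2=\int_Yc_1(N)\,c_{n-1}(TY)$. The Poincaré–Lelong formula and the equation for $\tilde c$ give
$$12\,dd^ca_X=mI_X+I_1,\qquad12\,dd^ca_Y=mI_Y+(m+1)I_2,\qquad12\,dd^cb_Y=I_1-I_2 .$$
On substituting into (1), the terms $I_X,I_Y,I_1,I_2$ all cancel. This proves (12).

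Now let $\omega_0,\omega_1$ be Kähler forms on a fixed $X$. Apply (12) to the constant family over $\mathbb P^1$ with the metrics $(\omega_0+|s|^2\omega_1)/(1+|s|^2)$. The right side vanishes, so (1) is harmonic on $\mathbb P^1$ and hence constant.

Finally, replacing $\gamma$ by $\lambda\gamma$ changes (1) by
$$\Big(-\frac{\chi(X)}{12m}+\frac{\chi(Y)}{12m(m+1)}+\frac wm\Big)\log|\lambda|^2=0.\qquad∎$$

## 5. Proof of Theorem 1

(a) It suffices to show that any two triples $(X_i,Y_i,Z_i)$ of the same dimension give the same difference. By Lemma 3 we may assume that $X_1$ and $X_2$ share a neighbourhood $U$ of $Z$, disjoint from the $Y_i$, on which $\gamma_1=\gamma_2$ and $\omega_1=\omega_2$.

The usual construction of a Kähler form on a blow-up [Vo, Proposition 3.24] gives a closed real $(1,1)$-form $\kappa$, compactly supported in $U'$, such that both forms $f^*\omega_i+\varepsilon\kappa$ are Kähler for small $\varepsilon>0$. By Proposition 4 we may compute $\tau$ with these metrics.

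Since $Z$ has codimension $2$, we have $\operatorname{div}f^*\gamma_i=Y_i'=Y_i\sqcup D$. Also $\chi(X_i')=\chi(X_i)+\chi(Z)$ and $\chi(D)=2\chi(Z)$. So the blow-up changes neither $w$ nor $\int|\gamma\bar\gamma|$, and (1) gives
$$
\tau(X_i',Y_i')-\tau(X_i,Y_i)=\big[T(X_i')-T(X_i)\big]-\big[a_{X_i'}-a_{X_i}\big]-\tfrac12T(D)+\tfrac12a_D+b_D .
$$
The first bracket is independent of $i$ by Theorem 2. In the second bracket the integrands cancel outside $U$. Thus the second bracket and the last three terms depend only on the canonical forms and metrics on $U$ and $U'$, and these are the same for $i=1,2$. This proves (a).

(b) By definition of an Atiyah flop, a single manifold $X'$ is the blow-up of both $X$ and $X''$ along $(-1,-1)$-curves, with the same exceptional divisor $D$. By (a),
$$\tau(X,\emptyset)=\tau(X',D)-\nu_3=\tau(X'',\emptyset).\qquad∎$$

## 6. Complement: the del Pezzo comparison

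This section is not used above. Let $X$ be a del Pezzo surface with $K_X^{-2}$ very ample. For smooth $Y\in|K_X^{-2}|$, let $\tau_{K3}(Y)$ be the logarithm of Yoshikawa's invariant [Y1] of the double cover of $X$ branched along $Y$.

**Proposition 5** (Zhang [Z1, Theorem 0.2]). *The number $F(Y)=\tau(X,Y)+\tau_{K3}(Y)$ is independent of $Y$.*

Zhang computes the exact singularity of $\tau(X,Y)$ at a nodal curve. A residue argument, familiar from Yoshikawa's work, shows that a crude bound suffices. Like Zhang, we rely on known results about $\tau_{K3}$ and about degenerating curves. In (ii) and (iii), $(Y_t)$ is a Lefschetz pencil with $Y_0$ singular.

(i) $dd^c\tau_{K3}=\frac{b_2(X)-6}4\,\omega_{\rm WP}-\omega_{H(Y)}$ [Y1, (5.15)].

(ii) $\tau_{K3}(Y_t)=O(|\log|t||)$ [Y1, Theorem 6.6].

(iii) $\log\det\Delta_{Y_t}=O(|\log|t||)$ for the metrics induced by a fixed Kähler metric on $X$ ([BB, §13(b)] or [Y2, Theorem 1.1] for the Quillen norm, and [BB, Proposition 7.1] for the $L^2$ norm).

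*Proof.* With $\delta=K_X\cdot K_X$ we have $b_2(X)=10-\delta$, $\chi(X)=12-\delta$ and $\chi(Y)=-2\delta$. So $w=(b_2(X)-6)/4$. By (i) and (12) with $m=-2$, the function $F$ is pluriharmonic off the discriminant.

Next we bound the terms of (1) along the pencil, for a fixed metric on $X$.

* $T(X)$ is constant, and $T(Y_t)$ differs from $\log\det\Delta_{Y_t}$ by a constant.
* The forms $c_1(TY_t)$ and $\tilde c$ are pulled back from fixed smooth forms on $\mathbb P(TX)$ by the tangent lift of $Y_t$. That lift has constant area for a Kähler metric on $\mathbb P(TX)$, so these forms have bounded mass.
* Near the node, $\gamma_t$ is a unit times $xy-t$. So $\log|\gamma_t'|=O(|\log|t||)$ uniformly on $Y_t$, while $a_X$ and $\log\int_X|\gamma_t\bar\gamma_t|^{-1/2}$ are bounded.

With (ii) and (iii), this gives $F(Y_t)=O(|\log|t||)$. Hence $F(Y_t)$ is $c\log|t|$ plus a function harmonic at $t=0$.

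The constant $c$ is determined by the period of the closed form $\partial F$ around the discriminant. The discriminant is the dual variety of $X$, which is irreducible, so $c$ is the same at every singular member of the pencil. The residue theorem on $\mathbb P^1$ forces $c=0$. Thus $F$ extends harmonically to the whole pencil and is constant on it. Lefschetz pencils are dense among all pencils, so $dF=0$. ∎

## References

[BB] J.-M. Bismut, J.-B. Bost, *Fibrés déterminants, métriques de Quillen et dégénérescence des courbes*, Acta Math. 165 (1990).

[BCOV] M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, *Kodaira–Spencer theory of gravity and exact results for quantum string amplitudes*, Comm. Math. Phys. 165 (1994).

[BGS] J.-M. Bismut, H. Gillet, C. Soulé, *Analytic torsion and holomorphic determinant bundles I–III*, Comm. Math. Phys. 115 (1988).

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

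[Bi] J.-M. Bismut, *Quillen metrics and singular fibres in arbitrary relative dimension*, J. Algebraic Geom. 6 (1997).

[BL] J.-M. Bismut, G. Lebeau, *Complex immersions and Quillen metrics*, Publ. Math. IHÉS 74 (1991).

[BrL] J. Brüning, M. Lesch, *On the η-invariant of certain nonlocal boundary value problems*, Duke Math. J. 96 (1999).

[Bu] U. Bunke, *On the gluing problem for the η-invariant*, J. Differential Geom. 41 (1995).

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[EFM] D. Eriksson, G. Freixas i Montplet, C. Mourougane, *BCOV invariants of Calabi–Yau manifolds and degenerations of Hodge structures*, Duke Math. J. 170 (2021); arXiv:1809.05452.

[FLY] H. Fang, Z. Lu, K.-I. Yoshikawa, *Analytic torsion for Calabi–Yau threefolds*, J. Differential Geom. 80 (2008).

[FZ] L. Fu, Y. Zhang, *Motivic integration and birational invariance of BCOV invariants*, arXiv:2007.04835.

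[Gr] H. Grauert, *Über Modifikationen und exzeptionelle analytische Mengen*, Math. Ann. 146 (1962).

[Le] M. Lesch, *A gluing formula for the analytic torsion on singular spaces*, Anal. PDE 6 (2013); arXiv:1203.2793.

[MR] V. Maillot, D. Rössler, *On a conjecture of H. Fang, Z. Lu and K.-I. Yoshikawa*, arXiv:1003.4480.

[RS] D. B. Ray, I. M. Singer, *Analytic torsion for complex manifolds*, Ann. of Math. 98 (1973).

[Vi] S. M. Vishik, *Generalized Ray–Singer conjecture I. A manifold with a smooth boundary*, Comm. Math. Phys. 167 (1995).

[Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry I*, Cambridge University Press, 2002.

[Y1] K.-I. Yoshikawa, *K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space*, Invent. Math. 156 (2004).

[Y2] K.-I. Yoshikawa, *On the singularity of Quillen metrics*, Math. Ann. 337 (2007); arXiv:math/0601426.

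[Z1] Y. Zhang, *An extension of BCOV invariant*, arXiv:1905.03964.

[Z2] Y. Zhang, *BCOV invariant and blow-up*, arXiv:2003.03805.
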